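\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\coef}{\succeq_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\dn}{^{\downarrow}}

\title[Gamma-Shift Transformations and Log-Convexity]{Gamma-Shift Transformations:\\
Log-Convexity Preservation and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized binomial triangle of a positive log-concave
sequence $R$. We show that its linear transformation preserves strong
$t$-log-convexity if and only if its row polynomials are strongly
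$t$-log-convex, and that both properties hold whenever
$k(R(k+1)/R(k)-1)$ is nondecreasing and at least $1$. The constant
integer case is Zeng's preservation theorem for the Hoggatt triangles.
For his Gamma-shift triangles, with shifts
$1\le\alpha_1\le\dots\le\alpha_s$, the two questions he posed are
therefore equivalent. If $s\le2$, or if
$\alpha_1+\dots+\alpha_j\ge\binom{j+1}2$ for all $j$, the answer to both
is the single inequality $\prod_j(1+1/\alpha_j)\ge2$. These partial-sum
bounds cannot be lowered uniformly in $s$, and no fixed finite set of rows
decides the problem for all shifts. We also classify the shifts for which
the two properties extend to Hankel minors of order three. The proofs use
a folded convolution kernel, the Clebsch--Gordan rule and a subadditivity
inequality.
\end{abstract}
\maketitle

\section{Introduction}
For real polynomials, write $f\coef g$ if $f-g\in\R_{\ge0}[t]$. A sequence
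$(f_k)_{k\ge0}$ in $\R_{\ge0}[t]$ is \emph{strongly $t$-log-convex} if
$f_{n-1}f_{m+1}\coef f_nf_m$ for all $m\ge n\ge1$. Given positive numbers
$R(1),R(2),\dots$, put $R(0)=0$, $w_0=1$, $w_n=R(1)\cdots R(n)$, and
\begin{equation}\label{eq:def}
 \binom nk_{\!R}=\frac{w_n}{w_kw_{n-k}},\qquad
 P_n(t)=\sum_{k=0}^n\binom nk_{\!R}t^k,\qquad
 G_n(t)=\sum_{k=0}^n\binom nk_{\!R}f_k(t).
\end{equation}
We call $R$ \emph{admissible} if $(G_n)$ is strongly $t$-log-convex
whenever $(f_k)$ is. The choice $R(k)=k(k+1)\cdots(k+d-1)$ gives the
$d$-Hoggatt triangle. The choice $R(k)=k(k+\theta)$ gives the continuous
Narayana triangle, which is of type~$B$ at $\theta=0$ and of shifted
type~$A$ at $\theta=1$.

Strong $t$-log-convexity of the rows $P_n$ was proved for the two Narayana
triangles in \cite{CWY,CTWY}, for $d=3$ by Liu and Mao~\cite{LiuMao}, and
for every integer $d\ge1$ by Chern and Shi~\cite{ChernShi}, in each case
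through Schur positivity. Zhu and Sun~\cite{ZhuSun} obtained preservation
theorems for the binomial and Narayana transformations.
Zeng~\cite[Theorems~1.3 and~1.4]{Zeng} then proved that the continuous
Narayana sequences with real $\theta\ge0$ and the Hoggatt sequences with
integer $d\ge1$ are admissible.

Our main theorem replaces the integer $d$ by a nondecreasing real
sequence. For $k\ge1$, set
\begin{equation}\label{eq:dk}
 r(k)=\frac{R(k+1)}{R(k)}=1+\frac{d_k}{k}.
\end{equation}
Thus $R$ is \emph{log-concave} when $r$ is nonincreasing, and the
$d$-Hoggatt triangle has $d_k=d$ for all $k$.

\begin{theorem}\label{thm:main}
If $R$ is log-concave and $1\le d_1\le d_2\le\cdots$, then $R$ is
admissible.
\end{theorem}

The proof does not use Schur functions, and it includes an elementary
proof of the Chern--Shi theorem on the rows. The passage from the rows to
the transformation needs no assumption on the $d_k$ beyond log-concavity.

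\begin{theorem}\label{thm:equiv}
A log-concave sequence $R$ is admissible if and only if its row
polynomials $(P_n)_{n\ge0}$ are strongly $t$-log-convex.
\end{theorem}

For $\bal=(\alpha_1,\dots,\alpha_s)$ with
$1\le\alpha_1\le\dots\le\alpha_s$, the \emph{Gamma-shift triangle} is
given by
\begin{equation}\label{eq:gamma}
 R(k)=\prod_{j=1}^s(k+\alpha_j-1)\quad(k\ge1),\qquad
 \binom nk_{\!R}=\prod_{j=1}^s
 \frac{\Gamma(n+\alpha_j)\Gamma(\alpha_j)}
      {\Gamma(k+\alpha_j)\Gamma(n-k+\alpha_j)}.
\end{equation}
We call $\bal$ admissible if this $R$ is. The two families of \cite{Zeng}
are $(1,1+\theta)$ and $(1,2,\dots,d)$. That paper ends by asking which
$\bal$ have strongly $t$-log-convex rows, and which $\bal$ are admissible.
Since \eqref{eq:gamma} is log-concave, Theorem~\ref{thm:equiv} shows that
these questions have the same answer for every $\bal$. We determine it in
a region that contains both families.

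\begin{theorem}\label{thm:gamma}
Suppose that $s\le2$, or that
\begin{equation}\label{eq:major}
 \alpha_1+\dots+\alpha_j\ge\binom{j+1}2\qquad(1\le j\le s).
\end{equation}
Then $\bal$ is admissible if and only if
\begin{equation}\label{eq:star}
 \prod_{j=1}^s\Bigl(1+\frac1{\alpha_j}\Bigr)\ge2.
\end{equation}
\end{theorem}

For $s\ge3$ we do not obtain an explicit description of the admissible
vectors outside \eqref{eq:major}. The next theorem shows that the bounds
in \eqref{eq:major} are optimal when $s$ is unrestricted, and that a
complete description must involve arbitrarily late rows.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $1\le\alpha_1\le\alpha_2\le\cdots$ be an infinite sequence,
different from $1,2,3,\dots$, such that
$\alpha_1+\dots+\alpha_j\le\binom{j+1}2$ for every $j$. Then
$(\alpha_1,\dots,\alpha_s)$ is not admissible for any sufficiently large
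$s$.
\item For every $N\ge1$ there is a vector $\bal$ of positive integers that
is not admissible, although $P_{n-1}P_{m+1}\coef P_nP_m$ for all
$1\le n\le m\le N$.
\end{enumerate}
\end{theorem}

Strong $t$-log-convexity concerns Hankel minors of order two. Call $(f_k)$
\emph{Hankel-$\mathrm{TP}_3$} if all minors of $(f_{i+j})_{i,j\ge0}$ of
order at most three lie in $\R_{\ge0}[t]$.
Zeng~\cite[Theorem~1.2]{Zeng} proved that for $\bal=(1,1+\theta)$,
$\theta\ge0$, the Hankel minors of $(P_n)$ of every order lie in
$\R_{\ge0}[t]$. This family turns out to be exceptional.

\begin{theorem}\label{thm:three}
The rows of a Gamma-shift triangle are Hankel-$\mathrm{TP}_3$ if and only
if $\bal=(1)$ or $\bal=(1,1+\theta)$ with $\theta\ge0$. The transformation
preserves the Hankel-$\mathrm{TP}_3$ property if and only if $\bal=(1)$.
\end{theorem}

Section~\ref{sec:prelim} proves Theorem~\ref{thm:equiv} and a comparison
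criterion. Section~\ref{sec:hoggatt} treats the Hoggatt triangles with a
real parameter and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:gamma} proves Theorems~\ref{thm:gamma}
and~\ref{thm:sharp}, and Section~\ref{sec:three} proves
Theorem~\ref{thm:three}. The last two sections contain examples, an
extension of a result of Liu and Pei~\cite{LiuPei}, and open questions.

\section{Preliminaries and a comparison criterion}\label{sec:prelim}
The coefficient of $t$ in $P_{n-1}P_{n+1}-P_n^2$ is
$(R(n-1)-2R(n)+R(n+1))/R(1)$. Hence, if the rows are strongly
$t$-log-convex, then $R$ is \emph{convex} on $\{0,1,2,\dots\}$. Because
$R(0)=0$, a convex $R$ is strictly increasing and satisfies
$R(2)\ge2R(1)$. We write $\sigma_k=R(k)/R(k+1)$, so that $\sigma_0=0$.

For $h\ge0$, define an even function on $\Z$ by
\[
 A_h(l-k)=\frac1{w_kw_l}\qquad(k,l\ge0,\ k+l=h),
\]
with $A_h=0$ outside $S_h=\{-h,-h+2,\dots,h\}$. Fix $m\ge n\ge1$ and
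$h,h'\ge0$ with $h+h'=n+m$, and put
\begin{equation}\label{eq:Delta}
 D=m-n,\qquad \lambda=\frac{R(n)}{R(m+1)},\qquad
 \Delta(A,B)=(A*B)(D+2)-\lambda\,(A*B)(D),
\end{equation}
where $*$ denotes convolution on $\Z$. For $k+l=h$ we have
\[
 \binom nk_{\!R}\binom ml_{\!R}=w_nw_m\,A_h(l-k)\,A_{h'}(D-(l-k)).
\]
Therefore, with $F_h(l-k)=f_kf_l$,
\begin{equation}\label{eq:expand}
 G_{n-1}G_{m+1}-G_nG_m
 =w_{n-1}w_{m+1}\sum_{h+h'=n+m}\Delta(F_hA_h,A_{h'}).
\end{equation}
Taking $f_k=t^k$ shows that the rows are strongly $t$-log-convex exactly
when
\begin{equation}\label{eq:rows}
 \Delta(A_h,A_{h'})\ge0\qquad\text{for all such }n,m,h,h'.
\end{equation}

\subsection{The folded kernel}
For an even function $B$, let $K(u,j)=B(j-u)+B(j+u)$. Kernels of this form
are classical in total positivity; see Karlin~\cite{Karlin}. The
monotonicity of the function $\kappa$ below was observed for the Hoggatt
numbers by Chern and Shi~\cite[Section~2]{ChernShi}.

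\begin{lemma}\label{lem:fold}
Let $R$ be convex and log-concave, and let $B=A_g$ with $g\ge0$. For
$u,j\ge0$ with $u+j\equiv g\pmod2$,
\[
 K(u,j)K(u+2,j+2)\ge K(u+2,j)K(u,j+2).
\]
\end{lemma}

\begin{proof}
Put $L(x)=B(x)^2-B(x-2)B(x+2)$, and for $x\in S_g$ put
$\kappa(x)=(B(x-2)+B(x+2))/B(x)$. Both functions are even, and $L$
vanishes outside $S_g$. If $x=l-k$ with $k+l=g$ and $k,l\ge0$, then
\[
 \frac{B(x+2)}{B(x)}=\frac{R(k)}{R(l+1)},\qquad
 L(x)=B(x)^2(1-\sigma_k\sigma_l)>0.
\]
Let $1\le k\le l$. The sequence $(\sigma_i)$ is nondecreasing and lies in
$[0,1)$, so
\[
 \frac{1-\sigma_{k-1}\sigma_{l+1}}{1-\sigma_k\sigma_l}
 \le\frac{1-\sigma_{k-1}\sigma_l}{1-\sigma_k\sigma_l}
 \le\frac{1-\sigma_{k-1}}{1-\sigma_k}
 =\frac{R(k)-R(k-1)}{R(k+1)-R(k)}\cdot\frac{R(k+1)}{R(k)}
 \le\frac{R(l+1)}{R(k)},
\]
where the last step uses convexity. Thus
$L(x+2)/L(x)\le R(k)/R(l+1)<1$. Moreover,
\[
 \kappa(x+2)-\kappa(x)=\frac{L(x)-L(x+2)}{B(x)B(x+2)}.
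\]
Hence, on $S_g$, the function $L$ decreases and $\kappa$ increases with
$|x|$.

Now take $x=j-u$ and $y=j+u+2$, so that $|x|<y$. The difference of the two
sides of the asserted inequality equals
\[
 L(x)-L(y)+B(x)\bigl(B(y-2)+B(y+2)\bigr)-B(y)\bigl(B(x-2)+B(x+2)\bigr).
\]
For $y\le g$ this is $L(x)-L(y)+B(x)B(y)(\kappa(y)-\kappa(x))\ge0$. For
$y>g$ it is $L(x)+B(x)B(y-2)\ge0$.
\end{proof}

Let $U$ be the set of $u\in S_h$ with $u\ge0$ and
$D-h'\le u\le D+2+h'$. Equivalently,
\begin{equation}\label{eq:U}
 U=\{\,l-k:\ k+l=h,\ 0\le k\le l,\ k\le n,\ l\le m+1\,\}.
\end{equation}
The last step of the next proof is the one-sign-change argument of Liu and
Wang~\cite{LiuWang} and of Zhu and Sun~\cite{ZhuSun}.

\begin{lemma}\label{lem:weights}
Let $B$ be the function $A_{h'}$ of some convex log-concave sequence, and
let $A\ge0$ be even and supported on $S_h$. Let
$\phi\colon S_h\to\R_{\ge0}[t]$ be even and coefficientwise nondecreasing
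on $U$. For any $\lambda>0$ in \eqref{eq:Delta}, if $\Delta(A,B)\ge0$,
then $\Delta(\phi A,B)\coef0$.
\end{lemma}

\begin{proof}
Put $\Lambda(u)=K(u,D+2)-\lambda K(u,D)$, $\omega_0=\frac12$, and
$\omega_u=1$ for $u>0$. For $u,j\ge0$ with $u+j\equiv h'\pmod2$, we have
$K(u,j)>0$ if and only if $|u-j|\le h'$. Pairing $u$ with $-u$ therefore
gives
\[
 \Delta(\phi A,B)=\sum_{u\in U}\omega_u\phi(u)A(u)\Lambda(u).
\]
By Lemma~\ref{lem:fold}, the ratio $K(u,D+2)/K(u,D)$ is nondecreasing in
$u$ on the range $|u-D|\le h'$. The only other possible element of $U$ is
$D+2+h'$, where $\Lambda\ge0$. Hence there is $u_0\in U$ with
$\Lambda(u)\le0$ for $u<u_0$ and $\Lambda(u)\ge0$ for $u>u_0$ in $U$. It
follows that
\[
 \Delta(\phi A,B)-\phi(u_0)\Delta(A,B)
 =\sum_{u\in U}\omega_u\bigl(\phi(u)-\phi(u_0)\bigr)A(u)\Lambda(u)
 \coef0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
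Necessity follows by taking $f_k=t^k$. Conversely, suppose that the rows
are strongly $t$-log-convex. Then $R$ is convex and \eqref{eq:rows} holds.
If $(f_k)$ is strongly $t$-log-convex, then $F_h$ is even and
coefficientwise nondecreasing on the nonnegative part of $S_h$. By
Lemma~\ref{lem:weights}, every summand of \eqref{eq:expand} has
nonnegative coefficients.
\end{proof}

\subsection{Comparison with a one-parameter family}
Lemma~\ref{lem:weights} can also be used to change the triangle.

\begin{proposition}\label{prop:compare}
Let $(R_\mu)_{\mu\in I}$ be admissible log-concave sequences indexed by an
interval $I$. Assume that each ratio $r_\mu(k)=R_\mu(k+1)/R_\mu(k)$ is
continuous and nondecreasing in $\mu$. Let $R$ be convex and log-concave,
and suppose that
\[
 r(k)=r_{\mu_k}(k)\quad(k\ge1)
 \qquad\text{for some }\mu_1\le\mu_2\le\cdots\text{ in }I.
\]
Then $R$ is admissible.
\end{proposition}

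\begin{proof}
By Theorem~\ref{thm:equiv}, it suffices to prove \eqref{eq:rows}. Fix
$n,m,h,h'$. The product $\prod_{k=n}^m r_\mu(k)/r(k)$ is at most $1$ at
$\mu=\mu_n$ and at least $1$ at $\mu=\mu_m$. Choose $\mu\in[\mu_n,\mu_m]$
at which it equals $1$, and put $E(k)=R(k)/R_\mu(k)$ for $k\ge1$. Then
$E(n)=E(m+1)$, so $R$ and $R_\mu$ define the same form $\Delta$.

The ratio $E(k+1)/E(k)=r_{\mu_k}(k)/r_\mu(k)$ is at most $1$ when
$\mu_k\le\mu$ and at least $1$ when $\mu_k\ge\mu$. Thus $E$ is
nonincreasing on $[1,n]$, and on $[n,m+1]$ it is first nonincreasing and
then nondecreasing. Consequently
\begin{equation}\label{eq:valley}
 E(l)\le E(k)\qquad(1\le k\le n,\ k<l\le m+1).
\end{equation}

Let $\widetilde A_h$ be the functions attached to $R_\mu$, which is convex
because it is admissible. Put $\phi=A_h/\widetilde A_h$ on $S_h$. If
$u=l-k$ and $u+2$ both lie in $U$, then $1\le k\le n$ and $k<l+1\le m+1$
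by \eqref{eq:U}. Hence \eqref{eq:valley} gives
\[
 \frac{\phi(u+2)}{\phi(u)}=\frac{E(k)}{E(l+1)}\ge1.
\]
Since $\Delta(\widetilde A_h,\widetilde A_{h'})\ge0$,
Lemma~\ref{lem:weights} yields $\Delta(A_h,\widetilde A_{h'})\ge0$. The
form $\Delta$ is symmetric. We may therefore apply the lemma again with
$h$ and $h'$ exchanged, taking $B=A_h$, $A=\widetilde A_{h'}$ and
$\phi=A_{h'}/\widetilde A_{h'}$. This gives $\Delta(A_h,A_{h'})\ge0$.
\end{proof}

\section{Hoggatt transformations with a real parameter}\label{sec:hoggatt}
\subsection{A Clebsch--Gordan identity}
For an even function $A$ and $y\ge0$, write $A\dn(y)=A(y)-A(y+2)$. Keep
$D\ge0$ with $D\equiv h+h'\pmod2$. Let $\mathcal T$ be the set of pairs of
nonnegative integers $(y,y')$ such that
\[
 y\equiv h,\quad y'\equiv h'\pmod2,\qquad |y-y'|\le D\le y+y'.
\]
For such a pair, put $j=(y+y'-D)/2$.

\begin{lemma}\label{lem:CG}
Let $A$ and $B$ be even functions with finite supports in $h+2\Z$ and
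$h'+2\Z$, respectively, and let $C=A*B$. Then
\begin{align}
 C\dn(D)&=\sum_{\mathcal T}A\dn(y)B\dn(y'),\label{eq:CG1}\\
 (D+1)C(D+2)&=\sum_{\mathcal T}\Bigl[(y+1)A(y+2)B\dn(y')
 +(y'+1)A\dn(y)B(y'+2)+jA\dn(y)B\dn(y')\Bigr].\label{eq:CG2}
\end{align}
\end{lemma}

\begin{proof}
By bilinearity, we may take $A=\chi_p$ and $B=\chi_q$, where $\chi_p$ is
the indicator function of $S_p$. By symmetry, assume $p\ge q$. The
Clebsch--Gordan rule for $\mathrm{SL}_2$ reads
\[
 \chi_p*\chi_q=\chi_{p+q}+\chi_{p+q-2}+\dots+\chi_{p-q},
\]
and this is \eqref{eq:CG1}.

For \eqref{eq:CG2}, note that the sum of $y+1$ over $y=a,a+2,\dots,b-2$ is
$(b^2-a^2)/4$. If $D>p+q$, both sides vanish. If $p-q\le D\le p+q$, the
left side is $(D+1)(p+q-D)/2$, and the right side is
\[
 \frac{p^2-(q-D)^2}4+\frac{q^2-(p-D)^2}4+\frac{p+q-D}2
 =\frac{(D+1)(p+q-D)}2.
\]
If $D<p-q$, the left side is $(D+1)(q+1)$. Only the first term on the
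right contributes, and it gives $((q+D+2)^2-(q-D)^2)/4=(D+1)(q+1)$.
\end{proof}

For a strictly increasing $R$ and integers $a,y\ge0$, define
\begin{equation}\label{eq:xi}
 \xi(a,y)=\frac{(y+1)R(a)}{R(a+y+1)-R(a)}.
\end{equation}

\begin{proposition}\label{prop:subadd}
Let $R$ be strictly increasing. Suppose that
\begin{equation}\label{eq:subadd}
 \xi(a+b+j,\ y+y'-2j)\le\xi(a,y)+\xi(b,y')+j
\end{equation}
for all integers $a,b,y,y',j\ge0$ with $2j\le y+y'$. Then the rows of $R$
are strongly $t$-log-convex.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:CG} to $A=A_h$ and $B=A_{h'}$. Only pairs with
$y\le h$ and $y'\le h'$ contribute. For these, write $h=2a+y$ and
$h'=2b+y'$. Since $A(y+2)/A(y)=R(a)/R(a+y+1)$, we have
\[
 A\dn(y)>0,\qquad (y+1)A(y+2)=\xi(a,y)A\dn(y),
\]
and likewise for $B$. Subtract $\xi(n,D)$ times \eqref{eq:CG1} from
\eqref{eq:CG2}. As $n+D+1=m+1$, the result is
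\[
 \frac{(D+1)R(m+1)}{R(m+1)-R(n)}\,\Delta(A,B)
 =\sum_{\substack{(y,y')\in\mathcal T\\ y\le h,\ y'\le h'}}
 A\dn(y)B\dn(y')\bigl[\xi(a,y)+\xi(b,y')+j-\xi(n,D)\bigr].
\]
In each term, $n=a+b+j$ and $D=y+y'-2j$. Every bracket is therefore
nonnegative, which proves \eqref{eq:rows}.
\end{proof}

\subsection{A subadditivity inequality}
In this subsection $d\ge1$ is real and $R(k)=\Gamma(k+d)/\Gamma(k)$ for
$k\ge1$, so that $r(k)=1+d/k$. Put
\[
 \eps=d-1,\qquad \eta(a,y)=a-d\,\xi(a,y).
\]
Then $\eta(a,0)=\eta(0,y)=0$.

\begin{lemma}\label{lem:increment}
Let $a\ge0$, $y\ge1$ and $\eta=\eta(a,y)$. Then
$0\le\eta\le\min(a,\eps y)$, and
\begin{equation}\label{eq:increment}
 \eta(a,y)-\eta(a,y-1)=\frac{(a-\eta)(\eps y-\eta)}{y(a+y+1)+\eta}
 \in\Bigl[0,\frac\eps2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, so let $a\ge1$. Put $Q_y=R(a+y+1)/R(a)$ for
$y\ge-1$. For $y\ge0$ we have $Q_y=1+(y+1)/\xi(a,y)$ and
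\[
 Q_y=Q_{y-1}\Bigl(1+\frac d{a+y}\Bigr),\qquad
 Q_y-Q_{y-1}=\frac da\prod_{i=1}^y\Bigl(1+\frac\eps{a+i}\Bigr).
\]
Summing the second relation gives
\[
 a-\eta(a,y)=\frac a{M_y},\qquad
 M_y=\frac1{y+1}\sum_{l=0}^y\prod_{i=1}^l\Bigl(1+\frac\eps{a+i}\Bigr).
\]
The products are nondecreasing in $l$, and hence so is $M_y$ in $y$. Thus
$0\le\eta(a,y-1)\le\eta<a$. The first relation gives
\begin{equation}\label{eq:Phi}
 \eta(a,y-1)=\Phi_{a,y}(\eta),\qquad
 \Phi_{a,y}(x):=a-\frac{y(a+y+d)(a-x)}{y(a+y+1)+x}
 =x-\frac{(a-x)(\eps y-x)}{y(a+y+1)+x}.
\end{equation}
This is the identity in \eqref{eq:increment}. Its left side is
nonnegative, so $\eta\le\eps y$.

For the upper bound, the $l$th product in $M_y$ is at least
$1+\eps l/(a+y)$. Hence $M_y\ge1+\gamma$ with $\gamma=\eps y/(2(a+y))$.
Setting $v=a/((a+y)(1+\gamma))$, we obtain $a-\eta\le v(a+y)$ and
$\eta\ge v\eps y/2$. Therefore
\[
 (a-\eta)(\eps y-\eta)\le\eps y(a+y)\,v\Bigl(1-\frac v2\Bigr)
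 \le\frac\eps2\,y(a+y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:super}
For all integers $a_1,a_2,y_1,y_2\ge0$,
\[
 \eta(a_1+a_2,y_1+y_2)\ge\eta(a_1,y_1)+\eta(a_2,y_2).
\]
\end{lemma}

\begin{proof}
For $0\le c\le d$, let $\mathcal C_c$ be the set of triples
$(a,y,x)\in\R_{\ge0}^3$ such that $x\le\min(a,\eps y)$ and
\begin{equation}\label{eq:cone}
 (a-x)(\eps y-x)\ge c\bigl(y(a+y+1)+x\bigr).
\end{equation}
We claim that $\mathcal C_c$ is closed under addition. In terms of the
linear forms $X=a-x+cy$ and $Y=\eps y-x-cy$, inequality \eqref{eq:cone}
becomes
\[
 XY\ge c(d-c)y^2+c(y+x).
\]
On $\mathcal C_c$ we have $X\ge0$. We also have $Y\ge0$: this follows from
the last inequality when $X>0$, while $X=0$ forces $cy=0$ and
$Y=\eps y-x$. Now $\sqrt{XY}$ is superadditive for $X,Y\ge0$ by the
Cauchy--Schwarz inequality, and $\sqrt{c(d-c)y^2+c(y+x)}$ is subadditive
for $x,y\ge0$, as one sees by squaring. The claim follows.

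We prove the lemma by induction on $y=y_1+y_2$; the case $y=0$ is clear.
Let $y\ge1$, $a=a_1+a_2$ and $x=\eta(a_1,y_1)+\eta(a_2,y_2)$. Let $c$ be
the least of the increments $\eta(a_i,y_i)-\eta(a_i,y_i-1)$ over those $i$
with $y_i\ge1$, and suppose that it is attained at $i=1$. By
Lemma~\ref{lem:increment}, $0\le c\le d$ and
$(a_i,y_i,\eta(a_i,y_i))\in\mathcal C_c$ if $y_i\ge1$. If $y_i=0$, this
triple is $(a_i,0,0)$, which also lies in $\mathcal C_c$. Hence
$(a,y,x)\in\mathcal C_c$.

Formula \eqref{eq:Phi} holds trivially for $a=0$ as well. Combining it
with \eqref{eq:cone} and the induction hypothesis, we get
\[
 \Phi_{a,y}(x)\le x-c=\eta(a_1,y_1-1)+\eta(a_2,y_2)
 \le\eta(a,y-1)=\Phi_{a,y}\bigl(\eta(a,y)\bigr).
\]
The first expression for $\Phi_{a,y}$ in \eqref{eq:Phi} shows that it is
strictly increasing on $[0,\infty)$. Thus $x\le\eta(a,y)$.
\end{proof}

\subsection{Completion of the preservation theorem}
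\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $R(k)=\Gamma(k+d)/\Gamma(k)$ with real $d\ge1$. In the notation
of \eqref{eq:subadd}, put $n=a+b+j$ and $D=y+y'-2j$. Applying
\eqref{eq:increment} $2j$ times and then Lemma~\ref{lem:super}, with
$\eta(j,0)=0$, gives
\[
 \eta(n,D)\ge\eta(n,y+y')-j\eps\ge\eta(a,y)+\eta(b,y')-j\eps.
\]
Therefore
\[
 d\,\xi(n,D)=n-\eta(n,D)\le d\,\xi(a,y)+d\,\xi(b,y')+j(1+\eps),
\]
which is \eqref{eq:subadd}. By Proposition~\ref{prop:subadd} and
Theorem~\ref{thm:equiv}, this $R$ is admissible.

Now let $R$ satisfy the hypotheses of the theorem. Since $d_k\ge1$, the
quotient $R(k)/k$ is nondecreasing. Hence $R(k+1)-R(k)=d_kR(k)/k$ is
nondecreasing for $k\ge1$, and it is at least $R(1)-R(0)$. Thus $R$ is
convex. Proposition~\ref{prop:compare}, applied with
$R_\mu(k)=\Gamma(k+\mu)/\Gamma(k)$, $I=[1,\infty)$ and $\mu_k=d_k$,
completes the proof.
\end{proof}

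\section{Gamma-shift transformations}\label{sec:gamma}
We use the following form of the Tomi\'c--Weyl inequality; see
\cite{MOA}. Let $\psi$ be differentiable, convex and nonincreasing. If
$x_1\le\dots\le x_s$ and $\sum_{i\le j}(x_i-y_i)\ge0$ for every $j\le s$,
then
\begin{equation}\label{eq:TW}
 \sum_{j=1}^s\psi(y_j)-\sum_{j=1}^s\psi(x_j)
 \ge\sum_{j=1}^s\bigl[\psi(y_j)-\psi(x_j)-\psi'(x_j)(y_j-x_j)\bigr]\ge0.
\end{equation}
Indeed, the numbers $-\psi'(x_j)$ are nonnegative and nonincreasing, so
$\sum_j\psi'(x_j)(y_j-x_j)\ge0$ by Abel summation.

\subsection{Admissible shifts}
\begin{lemma}\label{lem:major}
If $\bal$ satisfies \eqref{eq:major}, then $d_1\le d_2\le\cdots$.
\end{lemma}

\begin{proof}
Put $\beta_j=\alpha_j-1$, and extend $r$ to real $x>0$ by
$r(x)=\prod_j(1+1/(x+\beta_j))$. Then
\[
 \log r(x)=\sum_j\int_{\beta_j}^{\beta_j+1}\frac{du}{x+u},\qquad
 Z:=-\frac{r'(x)}{r(x)}
 =\sum_j\int_{\beta_j}^{\beta_j+1}\frac{du}{(x+u)^2}.
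\]
The derivative of $x(r(x)-1)$ is $r(x)-1-xr(x)Z$. We must therefore show
that $xZ\le1-1/r(x)$.

Fix $x$, define $c>0$ by $r(x)=1+c/x$, and let
\[
 g(u)=\frac1{(x+u)^2}-\frac1{(x+c)(x+u)}\qquad(u\ge0).
\]
This function is decreasing and convex on $[0,c]$, zero at $c$, and
negative beyond $c$. Hence $g_+=\max(g,0)$ is convex and nonincreasing,
and so is the differentiable function
$\psi(\beta)=\int_\beta^{\beta+1}g_+(u)\,du$. By \eqref{eq:major}, we may
apply \eqref{eq:TW} with $x_j=\beta_j$ and $y_j=j-1$. This gives
\[
 Z-\frac{\log r(x)}{x+c}\le\sum_j\psi(\beta_j)\le\sum_j\psi(j-1)
 \le\int_0^cg(u)\,du=\frac1x-\frac1{x+c}-\frac{\log r(x)}{x+c}.
\]
Thus $xZ\le1-x/(x+c)=1-1/r(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Inequality \eqref{eq:star} says that $R(2)\ge2R(1)$, or $d_1\ge1$, and we
saw in Section~\ref{sec:prelim} that this is necessary. If
\eqref{eq:major} holds, it is sufficient by Lemma~\ref{lem:major} and
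Theorem~\ref{thm:main}. This includes $s=1$.

Let $s=2$, and write $R(k)=k^2+bk+c$ for $k\ge1$, where
$b=\alpha_1+\alpha_2-2\ge0$ and $c=(\alpha_1-1)(\alpha_2-1)\ge0$. Then
\eqref{eq:star} is equivalent to $c\le2$. The second differences of $R$
are $2-c,2,2,\dots$, so $R$ is convex.

Consider $R_\mu(k)=k(1+\mu(k-1))$ for $0\le\mu\le1$, and put
$\theta=1/\mu-1\in[0,\infty]$. For $\mu>0$, this sequence is proportional
to $k(k+\theta)$ and is admissible by \cite[Theorem~1.3]{Zeng}. For
$\mu=0$, it is admissible by Theorem~\ref{thm:main}. Its ratios
\[
 r_\mu(k)=\frac{k+1}k\Bigl(1+\frac1{k+\theta}\Bigr)
\]
are continuous and increasing in $\mu$. Since $R(k)/k=k+b+c/k$, the
equation $r(k)=r_\mu(k)$ holds when $\theta$ equals
\[
 \theta_k=\frac{b+c/k+c/(k+1)}{1-c/(k(k+1))}\in[0,\infty],
\]
with $\theta_1=\infty$ if $c=2$. These numbers are nonincreasing in $k$.
Proposition~\ref{prop:compare} applies with $\mu_k=1/(1+\theta_k)$.
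\end{proof}

\subsection{Sharpness}
\begin{lemma}\label{lem:necessary}
If $R$ is admissible, then $\sigma_{a+b}\le\sigma_a+\sigma_b$ for all
$a,b\ge1$.
\end{lemma}

\begin{proof}
Take $n=m=a+b$, $h=2a$ and $h'=2b$, so that $D=0$ and
$\lambda=\sigma_{a+b}$. Put $p_i=A_h(2i)$, $q_i=A_{h'}(2i)$ and
$C=A_h*A_{h'}$. Since $R$ is increasing, $p_{i+1}\le\sigma_ap_i$ and
$q_{i+1}\le\sigma_bq_i$ for $i\ge0$. By \eqref{eq:rows},
\[
 \sigma_{a+b}\,C(0)\le C(2)=\sum_{i\ge0}(p_{i+1}q_i+p_iq_{i+1})
 \le(\sigma_a+\sigma_b)\sum_{i\ge0}p_iq_i
 \le(\sigma_a+\sigma_b)\,C(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) For the vector $(\alpha_1,\dots,\alpha_s)$,
\[
 \log\frac{\sigma_2}{\sigma_1}=\sum_{j=1}^s\psi(\alpha_j),\qquad
 \psi(x)=\log\frac{(x+1)^2}{x(x+2)}.
\]
The function $\psi$ is decreasing and strictly convex for $x>0$. Apply
\eqref{eq:TW} with $x_j=j$ and $y_j=\alpha_j$. An index $j_0$ with
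$\alpha_{j_0}\ne j_0$ contributes a fixed amount $\delta>0$ to the middle
sum. Hence, for $s\ge j_0$,
\[
 \log\frac{\sigma_2}{\sigma_1}\ge\delta+\sum_{j=1}^s\psi(j)
 =\delta+\log\frac{2(s+1)}{s+2}.
\]
For large $s$ this gives $\sigma_2>2\sigma_1$, and
Lemma~\ref{lem:necessary} applies.

(ii) Let $\bal$ consist of $5p$ copies of a positive integer $p$. Then
$\sigma_k=(1-1/(k+p))^{5p}$, and $\sigma_{2p}/\sigma_p\to e^{5/6}>2$ as
$p\to\infty$. By Lemma~\ref{lem:necessary}, $\bal$ is not admissible for
large $p$.

On the other hand, $d_k\to k(e^5-1)$ for each fixed $k$, so
$1\le d_1\le\dots\le d_N$ for large $p$. Replace $d_k$ by $d_N$ for all
$k>N$. The resulting sequence is log-concave, so it is admissible by
Theorem~\ref{thm:main}. It has the same rows $P_0,\dots,P_{N+1}$ as
$\bal$, which proves the asserted inequalities.
\end{proof}

In particular, fix $j\ge2$ and $0<\delta<1$, and replace the entries
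$j,j+1$ of $(1,2,\dots,s)$ by $j-\delta,j+1+\delta$. The new vector
satisfies \eqref{eq:star} and every inequality in \eqref{eq:major} except
the $j$th, which fails by $\delta$. It is not admissible for large $s$.

\section{Hankel minors of order three}\label{sec:three}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have $P_n=1+tR(n)/R(1)+O(t^2)$. Put
$e_n=(R(n)-2R(n+1)+R(n+2))/R(1)$. Taking differences of consecutive rows
and columns gives
\[
 \det(P_{n+i+j})_{0\le i,j\le2}=(e_ne_{n+2}-e_{n+1}^2)\,t^2+O(t^3).
\]
Suppose that the rows are Hankel-$\mathrm{TP}_3$. If $s\ge3$, then for
$n\ge1$ the number $e_n$ is a polynomial in $n$ of degree $s-2\ge1$. Hence
$e_ne_{n+2}<e_{n+1}^2$ for large $n$, a contradiction. If $s=2$, then
$(e_0,e_1,e_2)$ is a positive multiple of
$(2-(\alpha_1-1)(\alpha_2-1),2,2)$, which forces $\alpha_1=1$. If $s=1$,
then \eqref{eq:star} forces $\alpha_1=1$. Conversely, the rows for
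$\bal=(1)$ are $(1+t)^n$, and the case $(1,1+\theta)$ is
\cite[Theorem~1.2]{Zeng}.

We turn to the transformation. For $\bal=(1)$ we have
$(G_{i+j})=\Pi\,(f_{i+j})\,\Pi^{\mathsf T}$, where $\Pi$ is the totally
positive Pascal matrix, so preservation follows from the Cauchy--Binet
formula. Since $(t^k)$ is Hankel-$\mathrm{TP}_3$, it remains to exclude
$\bal=(1,1+\theta)$. For indeterminates $x,y,z$, let
\[
 J=\begin{pmatrix}x&1\\xy&y+z\end{pmatrix},\qquad f_n=(J^n)_{00},\qquad
 p(X)=X^2-(x+y+z)X+xz,
\]
with rows and columns indexed from $0$. Then $f_n$ is homogeneous of
degree $n$. The linear functional $\mathcal L(X^n)=f_n$ vanishes on
multiples of the characteristic polynomial $p$, so all Hankel minors of
order three vanish. Also
\[
 f_if_{j+1}-f_{i+1}f_j=(xz)^i\,xy\,(J^{j-i})_{01}\qquad(i\le j).
\]
Every Hankel minor of order two is a sum of such differences. Thus $(f_n)$
is Hankel-$\mathrm{TP}_3$, coefficientwise in $x,y,z$.

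The two highest homogeneous components of $G_n$ are $f_n$ and
$n(n+\theta)f_{n-1}/(1+\theta)$. The adjugate of $(f_{i+j})_{0\le i,j\le2}$
is $xy\,vv^{\mathsf T}$, where $v$ is the coefficient vector of $p$. Hence
the component of degree five of $\det(G_{i+j})_{0\le i,j\le2}$ is
\[
 \frac{xy}{1+\theta}\,
 \mathcal L\bigl(X(p^2)''+(1+\theta)(p^2)'\bigr)
 =\frac{2xy}{1+\theta}\,\mathcal L\bigl(Xp'^2\bigr)
 =\frac{2x^2y\,\bigl((x+y+z)^2-4xz\bigr)}{1+\theta}.
\]
The coefficient of $x^3yz$ is negative. The substitution
$(x,y,z)=(t,t^7,t^{49})$ sends distinct monomials of degree at most six to
distinct powers of $t$, and so gives a counterexample in one variable.
\end{proof}

\section{Special cases and remarks}\label{sec:special}
\subsection*{Two shifts}
By Theorem~\ref{thm:gamma}, a pair $(\alpha_1,\alpha_2)$ is admissible if
and only if $(\alpha_1-1)(\alpha_2-1)\le2$. The continuous Narayana family
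is the edge $\alpha_1=1$ of this region.

\subsection*{Arithmetic progressions}
For $g\ge0$, the vector $(1,1+g,\dots,1+(s-1)g)$ is admissible for every
$s$ if and only if $g\ge1$. This follows from Theorems~\ref{thm:gamma}
and~\ref{thm:sharp}(i). The Hoggatt triangles are the boundary case $g=1$.

\subsection*{Gaussian coefficients}
Fix a real $q\ge1$ and an integer $d\ge1$. Let
$[k]=1+q+\dots+q^{k-1}$ and $R(k)=[k][k+1]\cdots[k+d-1]$. Then
\[
 d_k=\frac{k\,[d]}{q^{-1}+q^{-2}+\dots+q^{-k}},
\]
and Theorem~\ref{thm:main} applies. For $d=1$, the Gaussian binomial
transformation with real $q>0$ is thus admissible exactly when $q\ge1$,
because $R(2)<2R(1)$ for $q<1$.

\subsection*{Convolution of two sequences}
Liu and Pei~\cite[Corollary~2.2]{LiuPei} proved that
$z_n=\sum_k\binom nk_{\!R}x_ky_{n-k}$ is log-convex for the Hoggatt
triangles whenever $(x_k)$ and $(y_k)$ are log-convex sequences of
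nonnegative numbers. Their argument extends to every $R$ with
$1\le d_1\le d_2\le\cdots$, and hence to all shifts satisfying
\eqref{eq:major} and \eqref{eq:star}. By \cite[Theorem~2.1]{LiuPei}, it
suffices to find, for each $n\ge1$, numbers $u_k,v_k\ge0$ with
\[
 P_n=\sum_{k=0}^{n-1}\binom{n-1}k_{\!R}(u_k+v_kt)t^k,\qquad
 P_{n+1}\coef\sum_{k=0}^{n-1}\binom{n-1}k_{\!R}(u_k+v_kt)^2t^k.
\]
The first relation holds for
\[
 u_k=\frac{(n-k)R(n)}{nR(n-k)},\qquad v_k=\frac{(k+1)R(n)}{nR(k+1)}.
\]
In the second, the extreme coefficients agree. For $1\le k\le n$, put
$i=k-1$, $j=n-k$ and $d_0=1$. The coefficient of $t^k$ on the right,
divided by that on the left, is
\[
 \frac{i(i+d_i)+2(i+1)(j+1)+j(j+d_j)}{n(n+d_n)}
 \le\frac{n^2+1+(n-1)d_n}{n(n+d_n)}\le1.
\]

This two-sequence statement has no coefficientwise version, even for
$R(k)=k$. Take $x_0=y_0=1$, and $x_k=(1+t)^{k-1}$, $y_k=3^{k-1}$ for
$k\ge1$. Both sequences are strongly $t$-log-convex, but
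$z_1z_3-z_2^2=8-2t+t^2$.

\section{Concluding remarks and further directions}\label{sec:conclude}
Theorem~\ref{thm:equiv} characterizes the admissible shifts of every
length by the scalar inequalities \eqref{eq:rows}.
Theorem~\ref{thm:gamma} solves this system for $s\le2$ and in the region
\eqref{eq:major}, while Theorem~\ref{thm:sharp} shows that it cannot be
truncated independently of $s$. An explicit solution for the remaining
vectors is open.

The first undecided length is $s=3$. Besides \eqref{eq:star}, the
coefficient of $t^2$ in $P_1P_3-P_2^2$ gives the necessary condition
\[
 2R(1)R(3)\ge2R(1)^2+R(2)^2.
\]
We do not know whether these two inequalities are sufficient for $s=3$.
The vectors $(1,2,2)$ and $(1,1,4)$ satisfy both and are not covered by
Theorem~\ref{thm:gamma}. It would also be interesting to decide whether,
for Gamma-shift triangles, the inequalities \eqref{eq:rows} with $m=n$
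imply all the others.

\begin{thebibliography}{99}
\bibitem{CTWY}
W.~Y.~C. Chen, R.~L. Tang, L.~X.~W. Wang and A.~L.~B. Yang,
\emph{The $q$-log-convexity of the Narayana polynomials of type $B$},
Adv. in Appl. Math. \textbf{44} (2010), 85--110.

\bibitem{CWY}
W.~Y.~C. Chen, L.~X.~W. Wang and A.~L.~B. Yang,
\emph{Schur positivity and the $q$-log-convexity of the Narayana
polynomials}, J. Algebraic Combin. \textbf{32} (2010), 303--338.

\bibitem{ChernShi}
S. Chern and W. Shi,
\emph{Strong $q$-log-convexity of the $d$-Hoggatt polynomials},
arXiv:2609.33732, 2026.

\bibitem{Karlin}
S. Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press,
1968.

\bibitem{LiuWang}
L.~L. Liu and Y. Wang,
\emph{On the log-convexity of combinatorial sequences},
Adv. in Appl. Math. \textbf{39} (2007), 453--476.

\bibitem{LiuMao}
Y. Liu and J. Mao,
\emph{Pfaffian--Toeplitz identities, Schur positivity, and the
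$q$-log-convexity of Baxter polynomials}, arXiv:2608.22258, 2026.

\bibitem{LiuPei}
Y. Liu and Y. Pei,
\emph{Preservations of log-convexity on linear transformations},
arXiv:2612.15581, 2026.

\bibitem{MOA}
A.~W. Marshall, I. Olkin and B.~C. Arnold,
\emph{Inequalities: Theory of Majorization and Its Applications},
2nd ed., Springer, 2011.

\bibitem{Zeng}
J. Zeng,
\emph{Continuous Narayana interpolations: Hankel total positivity and
log-convexity preservation}, arXiv:2610.19548, 2026.

\bibitem{ZhuSun}
B.-X. Zhu and H. Sun,
\emph{Linear transformations preserving the strong $q$-log-convexity of
polynomials}, Electron. J. Combin. \textbf{22}(3) (2015), Paper P3.26.
\end{thebibliography}

\end{document}
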